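\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1} (restated).}\ \itshape}{\par\medskip}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\eps}{\varepsilon}

\title{The parameterized approximation threshold of Hitting Set\\ for hypergraphs of low VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well Hitting Set can be approximated in fixed-parameter tractable (FPT) time when the VC-dimension of the input is bounded. The parameter is the solution size $k$.

Bringmann, Kozma, Moran and Narayanaswamy proved that the exact problem is $W[1]$-hard when the primal and dual VC-dimensions are both $2$. We show that, under the Parameterized Inapproximability Hypothesis, these instances have no FPT approximation with a constant ratio below $2$, and instances of VC-dimension $d$ have none with a constant ratio below $d$. Assuming only $\mathrm{FPT}\ne W[1]$, we exclude constant ratios below $\lfloor d/2\rfloor$.

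We match the first bound with an FPT algorithm of ratio exactly $d$. The best ratio known before was $O(d\log k)$.

Finally, we show that the exact problem is $W[1]$-complete for every fixed $d\ge2$. It is therefore not $W[2]$-hard unless $W[1]=W[2]$, which answers a question of Bringmann et al.
\end{abstract}

\section{Introduction}
A \emph{set system} $\Ff=(X,\Cc)$ consists of a finite set $X$ and a family $\Cc\subseteq 2^X$. A \emph{hitting set} is a set of elements that meets every member of $\Cc$, and $\tau(\Ff)$ is the least size of a hitting set. In the Hitting Set problem we are given $\Ff$ and $k$ and must decide whether $\tau(\Ff)\le k$.

A set $Z\subseteq X$ is \emph{shattered} if each of its subsets equals $S\cap Z$ for some $S\in\Cc$. The \emph{VC-dimension} $VC(\Ff)$ is the maximum size of a shattered set. We write $\VC_d$ for the class of set systems with $VC(\Ff)\le d$.

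\paragraph{Dual VC-dimension.}
Transposing the incidence matrix of $\Ff$ gives the \emph{dual} system $\Ff^T$. Set Cover on $\Ff$ is Hitting Set on $\Ff^T$. If $VC(\Ff)\le d$, then $VC(\Ff^T)\le 2^{d+1}-1$~\cite{Assouad}.

\paragraph{Hitting Set and parameterized approximation.}
An algorithm is FPT if it runs in time $f(k)(|X||\Cc|)^{O(1)}$ for a computable $f$. A \emph{$c$-approximation} either reports correctly that $\tau(\Ff)>k$ or finds a hitting set of size at most $ck$. In particular it solves the \emph{$c$-gap} problem, which is to distinguish $\tau(\Ff)\le k$ from $\tau(\Ff)>ck$. On unrestricted set systems the $c$-gap problem is $W[1]$-hard for every constant $c$~\cite{ChenLin}.

The \emph{Parameterized Inapproximability Hypothesis} (PIH)~\cite{LRSZ,GLRSW} concerns binary constraint satisfaction problems (2-CSPs), parameterized by the number of constraints. It states that, for some $\eps_0>0$, no FPT algorithm distinguishes satisfiable instances from those in which every assignment violates at least an $\eps_0$-fraction of the constraints.

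\paragraph{Hitting Set and VC-dimension.}
On $\VC_d$, Hitting Set has a polynomial-time $O(d\log k)$-approximation~\cite{BG,ERS}. We know of no better ratio for this class in FPT time. Bringmann, Kozma, Moran and Narayanaswamy~\cite{BKMN} proved that Hitting Set and Set Cover are $W[1]$-hard when $VC(\Ff)=VC(\Ff^T)=2$, and that both are in P when either dimension is $1$. They asked whether Hitting Set is $W[2]$-hard for bounded VC-dimension.

Two recent papers give lower bounds for approximation. Kundu, Saha, Saurabh and Upasana~\cite{KSSU} showed that $(2-\eps)$-gap Set Cover is $W[1]$-hard on $\VC_7$. Under the Exponential Time Hypothesis (ETH) they also excluded the ratio $2^{o(d)}$ for (Partial) Set Cover on $\VC_d$. Lin and Zheng~\cite{LZ} proved $W[1]$-hardness of $c$-gap Set Cover with VC-dimension $O(k^2c\log(kc))$ and dual VC-dimension $O(kc)$. They asked whether VC-dimension $O_k(\log c)$ suffices.

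\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem on $\VC_d$} & \textbf{Earlier work} & \textbf{This paper}\\
\hline
Hitting Set, exact ($d\ge2$) & $W[1]$-hard~\cite{BKMN} & $W[1]$-complete\\
Hitting Set, FPT ratio & $O(d\log k)$~\cite{BG,ERS} & $d$\\
Hitting Set, hard gap & $2-\eps$~\cite{KSSU}; $\Omega(d/k)$~\cite{LZ} & $\lfloor d/2\rfloor-\eps$; $d-\eps$ under PIH\\
Set Cover, FPT ratio & $O(2^d\log k)$~\cite{BG,ERS} & $2^{d+1}-1$\\
Set Cover, hard gap & $2-\eps$; $2^{o(d)}$ under ETH~\cite{KSSU} & $2^{d-2}-\eps$\\
\hline
\end{tabular}
\caption{Summary. Hardness means $W[1]$-hardness unless a hypothesis is named. The earlier gap results require $d$ to be large enough.}
\label{tab}
\end{table}

\paragraph{Our results.}
We show that, under PIH, the best FPT approximation ratio for Hitting Set on $\VC_d$ is exactly $d$ (see Table~\ref{tab}). The lower bound, proved in \S\ref{sec:pih}, includes a gap version of the hardness theorem of~\cite{BKMN} on the same class of inputs.

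\begin{theorem}\label{thm:pih}
Assume PIH, and let $d\ge2$ and $0<\eps<1$. Then $(d-\eps)$-gap Hitting Set on $\VC_d$ is not FPT. Moreover, $(2-\eps)$-gap Hitting Set and $(2-\eps)$-gap Set Cover are not FPT on set systems with $VC(\Ff)\le2$ and $VC(\Ff^T)\le2$.
\end{theorem}

At the cost of a factor of about $2$, we can replace PIH by $\mathrm{FPT}\ne W[1]$ (\S\ref{sec:w1hard}).

\begin{theorem}\label{thm:w1hard}
Let $0<\eps<1$. On $\VC_d$, the $(\lfloor d/2\rfloor-\eps)$-gap Hitting Set problem is $W[1]$-hard for every $d\ge4$, and the $(2^{d-2}-\eps)$-gap Set Cover problem is $W[1]$-hard for every $d\ge3$.
\end{theorem}

For Set Cover on $\VC_7$ this raises the gap of~\cite{KSSU} from $2-\eps$ to $32-\eps$. It also answers the question of Lin and Zheng for every constant $c$, with a dimension that does not depend on $k$.

The matching upper bound is unconditional (\S\ref{sec:alg}).

\begin{theorem}\label{thm:alg}
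For every $d\ge1$, Hitting Set on $\VC_d$ has a deterministic $d$-approximation with running time $f(k,d)(|X||\Cc|)^{O(1)}$. Here $f$ is computable and the exponent is an absolute constant.
\end{theorem}

By duality, Set Cover on $\VC_d$ has an FPT $(2^{d+1}-1)$-approximation. So if $\mathrm{FPT}\ne W[1]$, the best FPT ratio is $\Theta(d)$ for Hitting Set and $\Theta(2^d)$ for Set Cover.

Our last result strengthens the $W[1]$-hardness of~\cite{BKMN} to completeness (\S\ref{sec:member}).

\begin{theorem}\label{thm:member}
For every fixed $d\ge2$, Hitting Set and Set Cover on $\VC_d$ are $W[1]$-complete. Hence neither is $W[2]$-hard, unless $W[1]=W[2]$.
\end{theorem}

\noindent\emph{Note.}
PIH follows from ETH~\cite{GLRSW}, but a refutation of ETH has been announced (see~\cite{LZ}). We therefore treat PIH as a separate assumption. It is used only in Theorem~\ref{thm:pih}. None of our results uses ETH, and we do not improve the ETH-based running time bound of~\cite{BKMN}.

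\paragraph{Open questions.}
Does Theorem~\ref{thm:pih} hold under $\mathrm{FPT}\ne W[1]$? The function $f$ in Theorem~\ref{thm:alg} involves a hypergraph Ramsey number. Can it be reduced to $2^{\mathrm{poly}(k)}$ for fixed $d$? For Set Cover, a factor of about $8$ remains between our bounds.

\paragraph{Related work.}
Maximizing the number of sets hit by $k$ elements has an FPT approximation scheme on $\VC_d$, due to Badanidiyuru, Kleinberg and Lee~\cite{BKL}. Our algorithm uses a special case of this result. Under the stronger restriction of bounded semi-ladder index, exact and additive FPT algorithms are known~\cite{FPST,KSSU}. Other borrowed techniques are credited where they are used.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$. The \emph{pattern} of a set $S$ on elements $(z_1,\dots,z_t)$ is the $0/1$ vector that records which $z_i$ lie in $S$. A pattern is \emph{realized} if some $S\in\Cc$ has it. Patterns of elements on a tuple of sets are defined dually. If a construction produces the same set twice, we keep one copy.

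\section{Hitting Set with VC-dimension $d$ is hard to approximate below $d$}
\label{sec:pih}

\begin{restated}{thm:pih}
Assume PIH, and let $d\ge2$ and $0<\eps<1$. Then $(d-\eps)$-gap Hitting Set on $\VC_d$ is not FPT. Moreover, $(2-\eps)$-gap Hitting Set and $(2-\eps)$-gap Set Cover are not FPT on set systems with $VC(\Ff)\le2$ and $VC(\Ff^T)\le2$.
\end{restated}

We reduce from Label Cover. An instance consists of a bipartite multigraph $(U,V,E)$, a nonempty label set $\Sigma_w$ for each vertex $w$, and a map $\pi_e:\Sigma_u\to\Sigma_v$ for each edge $e=uv$ with $u\in U$, $v\in V$. A labeling $\sigma$ satisfies $e$ if $\pi_e(\sigma(u))=\sigma(v)$. The \emph{value} is the largest fraction of edges that one labeling satisfies. The parameter is $|E|$.

Under PIH, for every constant $\eta>0$, no FPT algorithm distinguishes value $1$ from value at most $\eta$. This is standard. Given a 2-CSP, let $U$ be its constraints, labeled by their satisfying pairs, and let $V$ be its variables. The value is then $1$ or at most $1-\eps_0/2$. By Rao's theorem~\cite{Rao}, parallel repetition reduces the value of a Label Cover instance from at most $1-\eps_0/2$ to at most $\eta$, with a number of repetitions that depends only on $\eps_0$ and $\eta$.

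\subsection{Chains}
We use the multilayered Label Cover of Dinur, Guruswami, Khot and Regev~\cite{DGKR}, in a form close to that of~\cite{BWZ}.

A \emph{chain} is a tuple $\gamma=(e_1,\dots,e_{d-1})\in\Gamma:=E^{d-1}$. If $e_i=u_iv_i$, its $d$ \emph{nodes} are
\[
\gamma_j=(v_1,\dots,v_j,u_{j+1},\dots,u_{d-1}),\qquad 0\le j\le d-1.
\]
Different chains may share a node, and a node determines its index $j$. The label set $\Sigma(\gamma_j)$ is the product of the label sets of the entries of $\gamma_j$. Let $\pi_{\gamma,j}:\Sigma(\gamma_0)\to\Sigma(\gamma_j)$ apply $\pi_{e_1},\dots,\pi_{e_j}$ to the first $j$ coordinates and keep the others. Then
\begin{equation}\label{eq:nested}
\pi_{\gamma,j}(a)=\pi_{\gamma,j}(a')\quad\Longrightarrow\quad\pi_{\gamma,j'}(a)=\pi_{\gamma,j'}(a')\ \text{ for all } j'\ge j.
\end{equation}

A \emph{port} is a pair $p=(\gamma,j)$, and its node is $\gamma_j$. So there are $d|\Gamma|$ ports, and a node has one port for each chain through it. Suppose that every port $p$ is given a list $L_p$ of labels of its node. A set $A\subseteq\Sigma(\gamma_0)$ \emph{serves} $\gamma$ if
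\[
\pi_{\gamma,j}(A)\cap L_p\ne\emptyset\quad\text{for every $j$ and every port $p$ with node $\gamma_j$.}
\]
A chain is \emph{cheap} if some set of at most $d-1$ labels serves it.

\begin{lemma}\label{lem:chains}
For all $d\ge2$ and $B,\beta>0$ there is $\eta>0$ with the following property. If the value is at most $\eta$ and $\sum_p|L_p|\le B|\Gamma|$, then at most $\beta|\Gamma|$ chains are cheap.
\end{lemma}
\begin{proof}
For a node $y$, let $L(y)$ be a shortest list among its ports. Then $\sum_{\gamma,j}|L(\gamma_j)|\le B|\Gamma|$. Put $\ell=2B/\beta$. At most $\beta|\Gamma|/2$ chains have a node $y$ with $|L(y)|>\ell$.

Let $\gamma$ be any other cheap chain. It has $d$ nodes and is served by at most $d-1$ labels. Hence there are $j<j'$ and a label $a$ with $\pi_{\gamma,j}(a)\in L(\gamma_j)$ and $\pi_{\gamma,j'}(a)\in L(\gamma_{j'})$. We say that $\gamma$ has type $(j,j')$.

Fix $j<j'$ and all edges of a chain except $e_{j'}=uv$. Then $\gamma_j$ is determined by $u$, and $\gamma_{j'}$ by $v$. Label each $u$ by coordinate $j'$ of a random member of $L(\gamma_j)$, and each $v$ by coordinate $j'$ of a random member of $L(\gamma_{j'})$. The choices are independent, and arbitrary when a list is empty. An edge that completes a chain of type $(j,j')$ is satisfied with probability at least $\ell^{-2}$. So at most an $\eta\ell^2$-fraction of the edges complete such a chain. With $\eta=\beta/(d\ell)^2$, all $\binom d2$ types together account for at most $\beta|\Gamma|/2$ chains.
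\end{proof}

\subsection{Construction of $\Ff$}
Choose an integer $M$ and $\beta>0$ with $dM(1-\beta)>(d-\eps)(M+d)$. Let $B=d(M+d)$, and take $\eta$ from Lemma~\ref{lem:chains}. The elements of $\Ff$ are divided into the \emph{ground sets}
\begin{align*}
X_{\gamma,\mu}&=\{x_{\gamma,\mu,a}\mid a\in\Sigma(\gamma_0)\}&&\text{for }\gamma\in\Gamma,\ \mu\in[M],\\
Y_p&=\{y_{p,b}\mid b\text{ is a label of the node of }p\}&&\text{for every port }p.
\end{align*}
Let $k=(M+d)|\Gamma|$ be the number of ground sets. For all $\gamma,\mu,j$, every port $p$ with node $\gamma_j$, and every $T\subseteq\Sigma(\gamma_j)$ with $0\le|T|\le d-1$, we add the set
\[
S(\gamma,\mu,p,T)=\{x_{\gamma,\mu,a}\mid\pi_{\gamma,j}(a)\notin T\}\cup\{y_{p,b}\mid b\in T\}.
\]
For fixed $d$ and $\eps$ this takes polynomial time.

Suppose the value is $1$. A satisfying labeling induces node labels with $\pi_{\gamma,j}(\sigma(\gamma_0))=\sigma(\gamma_j)$. From each ground set pick the element with the induced label. The set $S(\gamma,\mu,p,T)$ is hit in $Y_p$ if $\sigma(\gamma_j)\in T$, and in $X_{\gamma,\mu}$ otherwise. Thus $\tau(\Ff)\le k$.

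Suppose the value is at most $\eta$, and let $H$ be a hitting set with $|H|\le(d-\eps)k$. The lists $L_p=\{b\mid y_{p,b}\in H\}$ have total size at most $B|\Gamma|$. Let $A$ be the set of labels of $H\cap X_{\gamma,\mu}$. If $|A|\le d-1$, then $H$ can hit the sets $S(\gamma,\mu,p,\pi_{\gamma,j}(A))$ only in $Y_p$, so $A$ serves $\gamma$. Hence every chain that is not cheap contributes at least $dM$ elements to $H$. Lemma~\ref{lem:chains} gives $|H|\ge dM(1-\beta)|\Gamma|>(d-\eps)k$, a contradiction.

\subsection{VC-dimension $d$}
Suppose that $Z$ is shattered and $|Z|=d+1$. Some set contains $Z$, so $Z\subseteq X_{\gamma,\mu}\cup Y_p$ for some $\gamma,\mu,p$. There are three cases.

(1) $Z\subseteq Y_p$. This is impossible, since no set has more than $d-1$ elements in $Y_p$.

(2) $Z\subseteq X_{\gamma,\mu}$. Identify the elements of $Z$ with their labels. If a set defined through $\pi_{\gamma,j}$ contains exactly one element of $Z$, then $\pi_{\gamma,j}$ maps the other $d$ elements into $T$. So $\pi_{\gamma,j}$ is not injective on $Z$. Let $j_0$ be the least index for which $\pi_{\gamma,j_0}$ is not injective on $Z$, and let $z\ne z'$ have the same image under it. By~\eqref{eq:nested}, a set with index $j\ge j_0$ contains both or neither of $z,z'$. Therefore no set meets $Z$ in exactly $\{z\}$, a contradiction.

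(3) $Z$ contains some $x\in X_{\gamma,\mu}$ and some $y\in Y_p$. Let $\gamma_j$ be the node of $p$. The sets containing both $x$ and $y$ have the form $S(\gamma,\mu,p,T)$, where only $T$ varies, and they shatter $Z\setminus\{x,y\}$. Put $\lambda(x_{\gamma,\mu,a})=\pi_{\gamma,j}(a)$ and $\lambda(y_{p,b})=b$. If $\lambda(z)=\lambda(z')$, then in these sets the membership of $z$ determines that of $z'$. Hence $\lambda$ is injective on $Z\setminus\{x\}$. Now take a set that meets $Z$ in $\{x\}\cup(Z\cap Y_p)$. Its $T$ contains all $d$ values of $\lambda$ on $Z\setminus\{x\}$, contradicting $|T|\le d-1$.

Thus $VC(\Ff)\le d$, and the first claim of Theorem~\ref{thm:pih} follows.

\subsection{Primal and dual VC-dimension $2$}
For $d=2$ the system above can have dual VC-dimension $3$. To avoid this, we replace the complement of an interval by a prefix of one ground set and a suffix of another. This device, and the use of cyclic inequalities to force equal choices, come from~\cite{BKMN}. We place the ground sets on a tournament, so that breaking all cycles almost doubles the cost.

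\paragraph{Construction.}
Consider the tournament on $\mathbb Z_3^s$ that has an arc $\mu\nu$ if $\nu_i=\mu_i+1$ in the first coordinate $i$ where $\mu$ and $\nu$ differ. It has $M=3^s$ vertices. An acyclic vertex set uses at most two values in the first coordinate, so by induction it has at most $2^s$ vertices. Choose $s$, then an integer $K$ and $\beta>0$, so that
\[
(1-\beta)K(2M-2^s)>(2-\eps)M(K+M-1).
\]
Take $\eta$ from Lemma~\ref{lem:chains} with $d=2$ and $B=2M(K+M-1)$.

A chain is now an edge $e=uv$, with nodes $e_0=u$ and $e_1=v$, and maps $\pi_{e,0}=\mathrm{id}$ and $\pi_{e,1}=\pi_e$. For each $e$ separately, order $\Sigma_u$ so that the fibers of $\pi_e$ are intervals. A \emph{gadget} is a pair $g\in E\times[K]$. The ground sets are
\begin{align*}
X_{g,\mu}&=\{x_{g,\mu,a}\mid a\in\Sigma_u\}&&\text{for every gadget $g$ with edge $uv$ and every $\mu\in\mathbb Z_3^s$},\\
Y_{p,\mu\nu}&=\{y_{p,\mu\nu,b}\mid b\in\Sigma_w\}&&\text{for every port $p$ with node $w$ and every arc $\mu\nu$}.
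\end{align*}
Their number is $k=M(K+M-1)|E|$. For every gadget $g$ with edge $e=uv$ and every arc $\mu\nu$, we add the sets
\begin{align*}
P(g,\mu\nu,a)&=\{x_{g,\mu,c}\mid c\le a\}\cup\{x_{g,\nu,c}\mid c>a\},\\
Q(g,\mu\nu,p,b)&=\{x_{g,\mu,c}\mid c<\min I\}\cup\{x_{g,\nu,c}\mid c>\max I\}\cup\{y_{p,\mu\nu,b}\}.
\end{align*}
Here $a\in\Sigma_u$, the port $p$ has node $e_j$ for some $j\in\{0,1\}$, the label $b$ lies in the image of $\pi_{e,j}$, and $I=\pi_{e,j}^{-1}(b)$.

If the value is $1$, pick from every ground set the element given by a satisfying labeling. These $k$ elements hit all sets.

Suppose the value is at most $\eta$, and let $H$ be a hitting set with $|H|\le(2-\eps)k$. Let $L_p$ consist of all $b$ such that $y_{p,\mu\nu,b}\in H$ for some arc $\mu\nu$. These lists have total size at most $B|E|$. Every $X_{g,\mu}$ is a set of type $P$, with $a$ maximal, and so it meets $H$.

Assume that in some gadget $g$ with edge $e$, more than $2^s$ ground sets $X_{g,\mu}$ contain exactly one element $x_{g,\mu,a_\mu}$ of $H$. Their indices $\mu$ contain a directed cycle. For each arc $\mu\nu$ of the cycle, the set $P(g,\mu\nu,a_\nu)$ forces $a_\mu\le a_\nu$. So all labels on the cycle equal one label $a$. For such an arc, $H$ can hit $Q(g,\mu\nu,p,\pi_{e,j}(a))$ only in its $y$-element. Hence $\{a\}$ serves $e$.

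It follows that every edge that is not cheap contributes at least $K(2M-2^s)$ elements to $H$. By Lemma~\ref{lem:chains}, $|H|>(2-\eps)k$, a contradiction.

The two dimension bounds rest on the following properties, which can be read off the construction.

\begin{obs}\label{obs}
A set with gadget $g$ and arc $\mu\nu$ consists of a prefix of $X_{g,\mu}$, a suffix of $X_{g,\nu}$, and at most one $y$-element. Each $y$-element lies in at most one set of each gadget.
\end{obs}

\paragraph{Primal dimension.}
Suppose the patterns $111,110,101,011$ are realized on $(z_1,z_2,z_3)$. Then any two of these elements lie together in two sets. By Observation~\ref{obs}, none of them is a $y$-element, and they occupy at most two ground sets. If they occupy one, no set contains the outer two without the middle one. Otherwise, say that $z_1,z_2$ share a ground set. The sets that meet both occupied ground sets all belong to the unique arc between them. So they meet the ground set of $z_1,z_2$ only in prefixes, or only in suffixes, and one of $101$ and $011$ is missing. Thus $VC(\Ff)\le2$.

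\paragraph{Dual dimension.}
Suppose the same four patterns are realized on sets $(S_1,S_2,S_3)$. Any two of the sets share two elements, and hence an $x$-element. So all three belong to one gadget $g$, and no two share a $y$-element. Let $X_{g,\mu}$ contain an element with pattern $111$. The arcs of all three sets are incident with $\mu$.

If the three arcs coincide, the sets are nested within each of their two ground sets. Each ground set then realizes at most one of $110,101,011$, so one of these is missing.

Otherwise we can number the sets so that the arcs of $S_1$ and $S_2$ both enter or both leave $\mu$, and the arc of $S_3$ differs from both. (Take two equal arcs if there are any, and otherwise use the pigeonhole principle.) Then $S_1$ and $S_2$ are nested within $X_{g,\mu}$, say $S_1\cap X_{g,\mu}\subseteq S_2$. Distinct arcs of a tournament share at most one vertex, so $S_1\cap S_3\subseteq X_{g,\mu}$. Hence $101$ is missing.

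Thus $VC(\Ff^T)\le2$. Transposing the instance gives the claim for Set Cover, and Theorem~\ref{thm:pih} is proved.

\section{Approximation below $\lfloor d/2\rfloor$ is $W[1]$-hard}
\label{sec:w1hard}

\begin{restated}{thm:w1hard}
Let $0<\eps<1$. On $\VC_d$, the $(\lfloor d/2\rfloor-\eps)$-gap Hitting Set problem is $W[1]$-hard for every $d\ge4$, and the $(2^{d-2}-\eps)$-gap Set Cover problem is $W[1]$-hard for every $d\ge3$.
\end{restated}

We reduce from the $W[1]$-hard Multicolored Clique problem. Its input is a graph $G$ on $[n]$, partitioned into nonempty classes $V_1,\dots,V_h$, and it asks for a clique with one vertex in each class. The parameter is $h$. For each constant $r\ge1$ we produce the gap $r+1-\eps$, and we choose $r$ at the end.

Encoding a clique by linear combinations of its vertices follows Lin~\cite{Lin} and Chen, Feng, Laekhanukit and Liu~\cite{CFLL}. Sets that exclude incompatible choices, as below, are used by Kundu et al.~\cite{KSSU}. The additional ingredient is Lemma~\ref{lem:decode}. It decodes from lists of $r$ labels, as in the Baby PIH of~\cite{GRS}, and it needs such lists on only a small fraction of the variables.

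\subsection{Construction of $\Ff$}
Let $t=2r$. By adding classes that consist of one universal vertex, we may assume $h\ge t$. Put
\[
\beta=\frac{\eps}{r+1},\qquad C=r^{2^{h+1}},\qquad q=\big\lfloor h(2C+1)\beta^{-2^h}\big\rfloor+1,
\]
where we may take $\eps$ rational. For $v\in[n]$ let $\phi(v)=(1,v,\dots,v^{4t-1})$. Any $4t$ or fewer of these Vandermonde vectors are linearly independent.

A \emph{point} is a member of $[q]^h$, and a \emph{label} is a member of $\Lambda=\{0,\dots,hqn^{4t}\}^{4t}$. Two points $\alpha,\alpha'$ are \emph{neighbors} if the set $J$ of coordinates where they differ has size exactly $t$. A label $a$ at $\alpha$ and a label $a'$ at $\alpha'$ are \emph{compatible} if
\[
a-a'=\sum_{j\in J}(\alpha_j-\alpha'_j)\,\phi(v_j)
\]
for some clique $(v_j)_{j\in J}$ of $G$ with $v_j\in V_j$.

Each point has a ground set $X_\alpha=\{x_{\alpha,a}\mid a\in\Lambda\}$, and $k=q^h$. For all neighbors $\alpha,\alpha'$ and all $T,T'\subseteq\Lambda$ with $0\le|T|,|T'|\le r$ such that $T\times T'$ contains no compatible pair, we add the set
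\[
\{x_{\alpha,a}\mid a\notin T\}\cup\{x_{\alpha',a'}\mid a'\notin T'\}.
\]
For fixed $r$ and $\eps$, the construction takes time $f(h)\,n^{O(1)}$.

If $v_1,\dots,v_h$ is a multicolored clique, give each point $\alpha$ the label $\sum_i\alpha_i\phi(v_i)$. Neighbors receive compatible labels, so the corresponding $k$ elements form a hitting set. For the converse we use the following lemma.

\begin{lemma}\label{lem:decode}
Let $D\subseteq[q]^h$ with $|D|\ge\beta q^h$. Suppose that each $\alpha\in D$ has a list $a_1(\alpha),a_2(\alpha),\dots$ of at most $r$ labels, and that the lists of any two neighbors in $D$ contain a compatible pair. Then $G$ has a multicolored clique.
\end{lemma}

Given a hitting set $H$, let $D$ consist of the points with $|H\cap X_\alpha|\le r$. By the definition of our sets, the labels chosen by $H$ form lists as in the lemma. If $G$ has no multicolored clique, then $|D|<\beta k$, and therefore $|H|>(r+1)(1-\beta)k=(r+1-\eps)k$.

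\begin{proof}[Proof of Lemma~\ref{lem:decode}]
Call a pair of points $(\alpha,\omega)$ a \emph{box} if $\alpha_i\ne\omega_i$ for all $i$ and $\prod_i\{\alpha_i,\omega_i\}\subseteq D$. Applying the Cauchy--Schwarz inequality once in each coordinate shows that a random pair meets the second condition with probability at least $\beta^{2^h}$. So the fraction of pairs that are boxes is at least $\beta^{2^h}-h/q>2hC/q$.

For a box $(\alpha,\omega)$ and a $t$-subset $J\subseteq[h]$, let $\alpha[J]$ agree with $\omega$ on $J$ and with $\alpha$ elsewhere. It is a neighbor of $\alpha$ in $D$. Choose $s_J,s'_J\in[r]$ such that $a_{s_J}(\alpha)$ and $a_{s'_J}(\alpha[J])$ are compatible, and color the box by $(s_J,s'_J)_J$. There are at most $C$ colors. So we can fix $\omega$ and a color such that the set $A$ of points $\alpha$ for which $(\alpha,\omega)$ is a box of this color has more than $2hq^{h-1}$ members.

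In each of the $h$ directions, at most $2q^{h-1}$ points of $A$ lie on an axis-parallel line with at most two points of $A$. Hence there is $\alpha\in A$ such that each of the $h$ lines through it has at least three points of $A$. For each $i$, pick $\alpha^i\in A$ on the line in direction $i$ with $\alpha^i_i\notin\{\alpha_i,\,2\omega_i-\alpha_i\}$. Then $\lambda_i=\alpha_i-\omega_i$ and $\lambda'_i=\alpha^i_i-\omega_i$ are nonzero, and $\lambda'_i\ne\pm\lambda_i$.

For each $J$, fix a clique $(v^J_j)_{j\in J}$ that witnesses the compatibility of $a_{s_J}(\alpha)$ and $a_{s'_J}(\alpha[J])$. We claim that $v^J_i$ depends only on $i$ and $s_J$.

Let $i\in J$ and $s=s_J$. The boxes $(\alpha,\omega)$ and $(\alpha^i,\omega)$ have the same color, and $\alpha^i[J]=\alpha[J]$. Subtracting their two compatibility equations gives
\[
a_s(\alpha^i)-a_s(\alpha)=\sum_{j\in J}(\alpha^i_j-\omega_j)\,\phi(w_j)-\sum_{j\in J}(\alpha_j-\omega_j)\,\phi(v^J_j)
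\]
for some $w_j\in V_j$. The left side depends only on $s$ and $i$. By linear independence, it has only one representation as a combination of at most $2t$ vectors $\phi(v)$ with nonzero coefficients. The part of this representation that belongs to $V_i$ is $\lambda'_i\phi(w_i)-\lambda_i\phi(v^J_i)$. It involves at least one vertex, since $\lambda'_i\ne\lambda_i$. If it involves one, that vertex is $v^J_i$. If it involves two, then $v^J_i$ is the only one with coefficient $-\lambda_i$, since $\lambda'_i\ne-\lambda_i$. This proves the claim.

So there are vertices $u_{s,i}\in V_i$, for $s\in[r]$ and $i\in[h]$, with $v^J_i=u_{s_J,i}$ whenever $i\in J$. Suppose that for each $s$ there are $i_s\ne j_s$ such that $u_{s,i_s}$ and $u_{s,j_s}$ are not adjacent. As $t=2r$, some $t$-subset $J$ contains all these indices. For $s=s_J$ the clique $(v^J_j)_{j\in J}$ then contains a non-adjacent pair, which is impossible. Hence $u_{s,1},\dots,u_{s,h}$ is a clique for some $s$.
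\end{proof}

\subsection{Primal and dual VC-dimension}
Every set meets exactly two ground sets, and it omits at most $r$ elements from each of them.

A shattered set therefore lies in two ground sets. It has at most $r+1$ elements in each, since no set contains exactly one of $r+2$ elements of a ground set. So $VC(\Ff)\le2r+2$. Taking $r=\lfloor d/2\rfloor-1$ proves the claim for Hitting Set.

For Set Cover take $r=2^{d-2}-1$, and suppose that all patterns are realized on sets $(S_1,\dots,S_{d+1})$. Then $|S_1\setminus S_2|\ge2^{d-1}>2r$, so $S_1$ and $S_2$ do not use the same pair of ground sets. Hence $S_1\cap S_2$ lies in a single ground set. The set $S_3$ meets this ground set, because the all-ones pattern is realized. It follows that $|(S_1\cap S_2)\setminus S_3|\le r$. But $2^{d-2}>r$ patterns begin with $110$, a contradiction. Thus $\Ff^T\in\VC_d$. Set Cover on $\Ff^T$ is Hitting Set on $\Ff$, so Theorem~\ref{thm:w1hard} follows.

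\section{Hitting Set with VC-dimension $d$ has an FPT $d$-approximation}
\label{sec:alg}

\begin{restated}{thm:alg}
For every $d\ge1$, Hitting Set on $\VC_d$ has a deterministic $d$-approximation with running time $f(k,d)(|X||\Cc|)^{O(1)}$. Here $f$ is computable and the exponent is an absolute constant.
\end{restated}

We may assume that $X$ and $\Cc$ are nonempty and that $k\ge2$, so that $d+1\le dk$. A tuple in $X^k$ \emph{misses} a set if none of its entries lies in the set.

By Ramsey's theorem there is a computable number $R=R(k,d)$ with the following property. For every coloring of the $(d+1)$-subsets of $[R]$ with $k^{d+1}$ colors, there are $2d+1$ numbers whose $(d+1)$-subsets all have the same color. Put
\[
\delta=R^{-(d+1)},\qquad m=\big\lceil 2\delta^{-1}\log_2(2|\Cc|)\big\rceil.
\]
The algorithm has three steps. The first two are iterative reweighting, as in~\cite{BG}.
\begin{enumerate}
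\item Give every set in $\Cc$ weight $1$.
\item For $i=1,\dots,m$, find a tuple $H_i\in X^k$ such that the sets it misses carry at most a $\delta/4$-fraction of the total weight, and then double the weights of these sets. If the search shows that $\tau(\Ff)>k$, report this and stop.
\item Test every union of at most $d$ of the tuples $H_1,\dots,H_m$, and every set of $d+1$ elements that occur in these tuples. Output one that is a hitting set.
\end{enumerate}
Any output has size at most $dk$. We need two lemmas, one to implement step~2 and one to show that step~3 succeeds.

\begin{lemma}\label{lem:weak}
Given $\Ff\in\VC_d$, positive integer weights on $\Cc$ and a rational $0<\eta<1$, we can either conclude that $\tau(\Ff)>k$ or find a tuple in $X^k$ that misses at most an $\eta$-fraction of the weight. The time is a computable function of $k,d,\eta$ times a fixed polynomial in the input length.
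\end{lemma}

\begin{lemma}\label{lem:ramsey}
Let $\Ff\in\VC_d$ and $H_1,\dots,H_m\in X^k$, and suppose that every set in $\Cc$ is missed by at most $\delta m$ of these tuples. Then the union of some $d$ or fewer tuples is a hitting set, or some $d+1$ elements occurring in the tuples form a hitting set.
\end{lemma}

Theorem~\ref{thm:alg} follows from these lemmas. A set that is missed $b$ times in step~2 ends with weight $2^b$. The final total weight is at most $|\Cc|(1+\delta/4)^m\le|\Cc|\,2^{\delta m/2}$. Hence $b\le\log_2|\Cc|+\delta m/2\le\delta m$, and Lemma~\ref{lem:ramsey} applies.

All weights have at most $m+1$ bits, and step~3 tests $O((km)^{d+1})$ candidates. Since $(\log_2(2|\Cc|))^{d+1}\le g(d)\,|\Cc|$ for a computable $g$, the running time is as claimed.

Lemma~\ref{lem:weak} is essentially a special case of the approximation scheme of~\cite{BKL}. We include a short proof.

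\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Let the distance between $x,y\in X$ be the fraction of the weight carried by the sets that contain exactly one of them. Greedily choose a maximal $N\subseteq X$ with pairwise distances greater than $\eta/k$.

Haussler's packing theorem~\cite{Haussler} states that a family of $0/1$ vectors of VC-dimension at most $D$, any two of which differ in more than a $\theta$-fraction of the coordinates, has at most $e(D+1)(2e/\theta)^D$ members. Apply it to the incidence vectors of the elements of $N$, repeating each coordinate $S\in\Cc$ according to its weight. With $D=2^{d+1}-1$ and $\theta=\eta/k$, this bounds $|N|$ in terms of $k,d,\eta$.

If $\tau(\Ff)\le k$, replace each element of an optimal hitting set by an element of $N$ at distance at most $\eta/k$. The result misses at most an $\eta$-fraction of the weight. So it suffices to test all tuples in $N^k$.
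\end{proof}

Lemma~\ref{lem:ramsey} is the main step. It is related in spirit to Matou\v sek's fractional Helly theorem for bounded VC-dimension~\cite{Matousek}, and the proof uses Ramsey's theorem in the way indiscernible sequences are extracted in model theory.

\begin{proof}[Proof of Lemma~\ref{lem:ramsey}]
Assume that no union of at most $d$ tuples is a hitting set. For every nonempty $K\subseteq[m]$ with $|K|\le d$, fix a set $S(K)\in\Cc$ that is missed by all $H_i$ with $i\in K$. We will find $d+1$ elements on which every nonzero pattern is realized.

Draw $i_1,\dots,i_R\in[m]$ independently and uniformly. Put $G_p=H_{i_p}$, and for each $d$-subset $I\subseteq[R]$ put $S_I=S(\{i_p\mid p\in I\})$. If $p\notin I$, then $i_p$ is independent of $S_I$, so $G_p$ misses $S_I$ with probability at most $\delta$. There are fewer than $R^{d+1}=1/\delta$ such pairs $(I,p)$. So we can fix an outcome in which, for all $I$ and $p$,
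\begin{equation}\label{eq:miss}
G_p\text{ misses }S_I\iff p\in I.
\end{equation}

Color each set $J=\{p_0<\dots<p_d\}\subseteq[R]$ by $(c_0,\dots,c_d)\in[k]^{d+1}$, where $c_s$ is the position of the first entry of $G_{p_s}$ that lies in $S_{J\setminus\{p_s\}}$. Such an entry exists by~\eqref{eq:miss}. By the choice of $R$, there are $2d+1$ indices whose $(d+1)$-subsets all have the same color $(c_0,\dots,c_d)$. Rename them $0,1,\dots,2d$ in increasing order. For $s=0,\dots,d$, let $z_s$ be the entry of $G_{2s}$ in position $c_s$.

Let $P\subseteq\{0,\dots,d\}$ be nonempty, and define
\[
I=\{2s\mid 0\le s\le d,\ s\notin P\}\ \cup\ \{2s-1\mid s\in P,\ s\ne\min P\}.
\]
Every $s\ne\min P$ contributes exactly one index, so $|I|=d$. If $s\notin P$, then $2s\in I$, and $z_s\notin S_I$ by~\eqref{eq:miss}. If $s\in P$, then $2s\notin I$, and the members of $I$ below $2s$ are those contributed by $\{0,\dots,s\}\setminus\{\min P\}$. There are exactly $s$ of them. So $p_s=2s$ in the set $J=I\cup\{2s\}$, and the color of $J$ gives $z_s\in S_I$.

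Thus $z_s\in S_I$ if and only if $s\in P$. Every nonzero pattern is therefore realized on $(z_0,\dots,z_d)$, and in particular these $d+1$ elements are distinct. They are not shattered, so the all-zero pattern is not realized. This means that $\{z_0,\dots,z_d\}$ is a hitting set.
\end{proof}

\section{Hitting Set with bounded VC-dimension is $W[1]$-complete}
\label{sec:member}

\begin{restated}{thm:member}
For every fixed $d\ge2$, Hitting Set and Set Cover on $\VC_d$ are $W[1]$-complete. Hence neither is $W[2]$-hard, unless $W[1]=W[2]$.
\end{restated}

Hardness is the main theorem of~\cite{BKMN}. Since $\Ff\in\VC_d$ implies $\Ff^T\in\VC_{2^{d+1}-1}$, it remains to show that Hitting Set on $\VC_d$ is in $W[1]$ for each fixed $d$. Membership of an input in $\VC_d$ can be checked in polynomial time.

We use the machine characterization of Chen, Flum and Grohe~\cite{CFG}. Let $n$ be the input length. A problem is in $W[1]$ if and only if, for some computable $f$, it is decided by a nondeterministic random access machine with the following two properties. Its running time, register addresses and register contents are bounded by $f(k)n^{O(1)}$. All its guesses occur among the last $f(k)$ steps. In one step the machine can add, subtract, follow a pointer, or guess a number up to a stored bound.

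So after guessing $k$ elements, we must verify that they form a hitting set without scanning $\Cc$. We do this with a polynomial identity. The next lemma is an instance of the known fact that functions on a family of small VC-dimension have low degree (see, e.g., \cite{Smolensky}).

\begin{lemma}\label{lem:poly}
Let $P\subseteq\{0,1\}^k$ have VC-dimension at most $d$, and let $\mathbf 0\notin P$. Then one can compute a multilinear integer polynomial $g_P$ of degree at most $d+1$ that vanishes on $P$ and has $g_P(\mathbf 0)=1$.
\end{lemma}
\begin{proof}
Let $I\subseteq[k]$ with $|I|\ge d+2$. On any $d+1$ coordinates of $I$, some pattern does not occur in $P$. This pattern has a nonzero extension $b\in\{0,1\}^I$, and no vector of $P\cup\{\mathbf 0\}$ restricts to $b$. Therefore $\prod_{i\in I}(z_i-1+b_i)$ vanishes on $P\cup\{\mathbf 0\}$. On this set, the monomial $\prod_{i\in I}z_i$ thus equals an integer combination of multilinear monomials of smaller degree. Start from $\prod_{i=1}^k(1-z_i)$, which has the required values, and substitute repeatedly until the degree is at most $d+1$.
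\end{proof}

The machine begins with a deterministic phase. For every $P$ as in Lemma~\ref{lem:poly}, it computes integers $c_{P,I}$ such that
\[
g_P(z)^2=\sum_{I\subseteq[k],\ |I|\le2d+2}c_{P,I}\prod_{i\in I}z_i\qquad\text{for all }z\in\{0,1\}^k.
\]
These integers depend only on $k$ and $d$. For every sequence $\bar x$ of at most $2d+2$ elements, including the empty one, it also computes the number $N(\bar x)$ of sets that contain all of $\bar x$. This takes polynomial time. The numbers are stored in nested arrays, so that a lookup takes $O(d)$ steps.

The machine then guesses $x_1,\dots,x_k\in X$, with repetitions allowed, and one of the families $P$. It accepts if and only if
\begin{equation}\label{eq:test}
\sum_I c_{P,I}\,N\big((x_i)_{i\in I}\big)=0.
\end{equation}
It multiplies by repeated addition, and it adds up the positive and negative terms separately. So for fixed $d$, the length of this phase is bounded by a computable function of $k$.

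Let $\chi_S$ be the pattern of $S$ on $(x_1,\dots,x_k)$. The left side of~\eqref{eq:test} equals $\sum_{S\in\Cc}g_P(\chi_S)^2$. No term of this sum is negative, and a set that is not hit contributes $g_P(\mathbf 0)^2=1$. Hence the machine accepts only if $\{x_1,\dots,x_k\}$ is a hitting set, whichever $P$ it guessed. Conversely, if $\{x_1,\dots,x_k\}$ is a hitting set, then $P=\{\chi_S\mid S\in\Cc\}$ has VC-dimension at most $d$ and does not contain $\mathbf 0$. For this guess every term vanishes, and the machine accepts. This proves Theorem~\ref{thm:member}.

\end{document}
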